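# Maximal entanglement and the tunneling gap of dipolar bosons in a triple-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ entanglement of $N$ dipolar bosons in a triple-well ring, including the region where the delocalized state turns into a cat state. The two states coexist only in an exponentially narrow range of the effective hopping $\tau$, centered at $\tau_N=\frac14-(\frac{\sqrt6}{2}-\frac34)/N+O(N^{-3/2})$. They form an avoided crossing whose gap, in units of the interaction energy $|U|N$, is asymptotic to $\mathcal C_3\sqrt N\,e^{-N(\frac12\ln2-\frac13)}$. The constant $\mathcal C_3$ is obtained in closed form. We find the single-site entanglement entropy throughout the crossing and prove that its maximum over all interactions is $\frac12\log_2N+3.015\ldots+o(1)$. This lies $0.707$ bits above the coherent-state estimate. All results are proved for any number $M\ge3$ of mutually coupled wells.

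## I. Introduction

Bosons in a few potential wells provide a simple setting for macroscopic superpositions. On a three-site ring, the dipolar coupling between wells only shifts the on-site interaction. The attractive Bose-Hubbard model can therefore be reached without attraction inside a well [1].

The mean-field ground state of this model localizes discontinuously at $\tau=1/4$ [2,3], and its Gaussian fluctuations on either side were described in Ref. [4]. Dell'Anna, Mazzarella, Penna and Salasnich [1] studied the single-site entanglement entropy $S$, following the two-well analysis of Ref. [5]. For $N=45$ they found that $S$ peaks where a cat component and a delocalized component coexist. They associated this regime with the semiclassical interval $2/9\le\tau\le1/4$. Assuming coherent states with equal weights, they estimated the peak as

$$S_{\rm mix}\simeq\tfrac12\log_2(4\pi eN/3)+\tfrac16(1+\log_25)\approx\tfrac12\log_2N+2.308 .\tag{1}$$

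Other numerical work treats the entanglement of trimers with tunable tunneling [6] and avoided crossings in related models [7,8].

Exponentially small gaps at first-order transitions are known for mean-field spin models with one collective degree of freedom. There, instanton and WKB methods give the exponent [9–11]. Two-level scaling near such crossings was described in Ref. [12]. Klein and Rosenberger [13] extended the Helffer-Sjöstrand tunneling theory [14] to difference operators in several dimensions. Their formula presupposes a nondegenerate optimal path and involves the transport amplitudes along it. To our knowledge, neither has been determined for the triple well.

In this work we solve the tunneling problem for the triple well, and for $M$ mutually coupled wells. The optimal path is elementary, and the fluctuations transverse to it obey a hypergeometric equation. We obtain the position of the crossing, the gap with its prefactor, the weights of the two components, and the global maximum of $S$. We borrow the harmonic approximation, exponential weights and the flux formula from Refs. [13,14], and we prove the versions we need.

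## II. The model Hamiltonian

Take $M\ge3$ wells with hopping $J>0$ and density coupling $U_1$ between every pair:

$$H=-J\hat T+\frac{U_0}{2}\sum_i n_i(n_i-1)+U_1\sum_{i<j}n_in_j,\qquad \hat T=\sum_{i\ne j}a_i^\dagger a_j .$$

The triple-well ring is the case $M=3$. At fixed $N$, only $U=U_0-U_1$ matters [1]. For $U<0$ we have $H=|U|N\,h+{\rm const}$, where

$$h=-\tau\hat T-\frac1{2N}\sum_in_i^2,\qquad \tau=\frac{J}{N|U|}.\tag{2}$$

By the Perron-Frobenius theorem the ground state $\Psi$ is unique, and hence symmetric under permutations of the wells. The reduced state of one well is diagonal in its occupation number. Thus $S$ is the Shannon entropy, in bits, of the distribution of $n_1$.

All limits are $N\to\infty$ at fixed $M$. The letters $c,C$ denote positive constants independent of $N$. We set

$$m=M-1,\qquad \tau_c=\frac1{2m},\qquad \omega=\frac{m-1}{2m},\qquad \Omega=\sqrt{1-\frac2{mM}} .$$

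## III. The ground state at large $N$

The mean-field energy of a unit vector $\xi$ with nonnegative entries is

$$e_\tau(\xi)=-\tau T(\xi)-\tfrac12\sum_i\xi_i^4,\qquad T(\xi)=\Big(\sum_i\xi_i\Big)^2-1 .$$

Let $\xi^{(0)}$ be the uniform vector. For $1\le j\le M$, let $\xi^{(j)}$ have entry $\rho\eta$ at well $j$ and $\eta$ elsewhere, with

$$\eta^2=\frac1{\rho^2+m},\qquad \tau=\frac{\rho(\rho+1)}{(\rho+m)(\rho^2+m)} .\tag{3}$$

As $\rho$ runs over $[m,\infty)$, this $\tau$ decreases from $\tau_c$ to $0$. Its derivative is negative because $(\rho^2-m)(\rho+1)(\rho+m)>(m-1)\rho(\rho^2+m)$ there. The branch therefore continues slightly beyond $\tau_c$.

**Lemma 1.** *The minimizers of $e_\tau$ are $\xi^{(0)}$ for $\tau>\tau_c$, the $M$ vectors $\xi^{(j)}$ for $0<\tau<\tau_c$, and all $M+1$ vectors for $\tau=\tau_c$. The first statement also holds for $M=2$.*

*Proof.* A minimizer has positive entries and satisfies $\tau\sum_k\xi_k+\xi_i^3=\mu\xi_i$. Its entries thus take at most two values. If they take two, $\rho\eta>\eta$, then $\mu=(\rho^2+\rho+1)\eta^2$. The larger value occurs only once, since otherwise the second variation between two such wells has the sign of $\mu-3\rho^2\eta^2<0$. Stationarity then gives Eq. (3).

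Up to permutations, it remains to consider $\xi=(\sqrt x,\sqrt{s/m},\dots,\sqrt{s/m})$, with $s=1-x$ and $x\ge1/M$. Direct substitution gives

$$e_{\tau_c}=e_c+\frac{(r-1)^2}{2M},\qquad r=M\sqrt{xs/m},\qquad e_c=-\frac12-\frac1{2M}.\tag{4}$$

The square vanishes exactly at $x_0=1/M$ and $x_1=m/M$. Moreover $e_\tau=e_{\tau_c}-(\tau-\tau_c)T$, and $T$ decreases strictly with $x$. So the minimum is at $x_0$ if $\tau>\tau_c$. If $\tau<\tau_c$, it has $x\ge x_1$, that is $\rho\ge m$, where Eq. (3) has a unique solution. ∎

The crossing of the two kinds of minima is described by the constants

$$\mathcal A=\frac12\ln m-\frac{m-1}{M},\qquad t_*=-\frac{M(\Omega-2\omega)}{2(m-1)},\tag{5}$$

$$\mathcal C_M=4\sqrt{\frac m\pi}\;\omega^{5/2}\,e^{m-1-m\Omega}\left[\frac{(m^2-1)(1+\Omega)^2}{4m^2\,\Omega\,F_*^2}\right]^{(m-1)/4},\tag{6}$$

$$F_*=\frac{2\,\Gamma(2\beta)}{\Gamma(\frac32+\beta+\nu)\,\Gamma(\frac32+\beta-\nu)},\qquad \beta=\frac\Omega\omega,\qquad \nu=\frac12\sqrt{1+\frac8M}.$$

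We measure the cat weight by the ground-state probability $P$ that some well holds more than $N/2$ bosons.

**Theorem 1.** *There is a sequence $\tau_N=\tau_c+t_*/N+O(N^{-3/2})$ with the following properties. Put*

$$\Delta_N=\mathcal C_M\sqrt N\,e^{-N\mathcal A},\qquad Y=\frac{(m-1)^2}{M}\,\frac{N(\tau-\tau_N)}{\Delta_N}.$$

*(a) Uniformly for $|\tau-\tau_N|\le N^{-3/2}$, the two lowest permutation-symmetric levels of $h$ differ by $(1+o(1))\,\Delta_N\sqrt{1+Y^2}$.*

*(b) Uniformly for $\tau$ in compact subsets of $(0,\infty)$,*

$$P=\frac12\Big(1-\frac{Y}{\sqrt{1+Y^2}}\Big)+o(1).\tag{7}$$

For the triple well,

$$t_*=\tfrac34-\tfrac{\sqrt6}2\approx-0.4747,\qquad \mathcal A=\tfrac12\ln2-\tfrac13\approx0.01324,\qquad \mathcal C_3\approx0.0378 .$$

Coexistence thus occupies a range of $\tau$ of order $N^{-1/2}e^{-N\mathcal A}$.

## IV. Entanglement of a single well

Each peak in the distribution of $n_1$ will turn out to be Gaussian, with variance $N\sigma^2$. For the delocalized state,

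$$\sigma_d^2=\frac m{M^2}\Big(1-\frac2{M^2\tau}\Big)^{-1/2}.\tag{8}$$

For the heavily and lightly populated wells of a localized state, with $\rho$ given by Eq. (3),

$$\begin{aligned}\sigma_h^2&=\frac{m\rho^2}{(\rho^2+m)^2}\left[1-\frac{2M\rho^2(\rho+m)}{(\rho+1)(\rho^2+m)^2}\right]^{-1/2},\\ \sigma_l^2&=\frac{\sigma_h^2}{m^2}+\frac{m-1}{m(\rho^2+m)}\sqrt{\frac{\rho(\rho+1)}{(\rho+2)(\rho-1)}} .\end{aligned}\tag{9}$$

The effective width of the cat state is $\sigma_c=M\,\sigma_h^{1/M}(\sigma_l/m)^{m/M}$.

**Theorem 2.** *Uniformly for $\tau$ in compact subsets of $(0,\infty)$,*

$$S=\tfrac12\log_2(2\pi eN)+P\log_2\frac{\sigma_c}{P}+(1-P)\log_2\frac{\sigma_d}{1-P}+o(1).\tag{10}$$

*Outside a small fixed neighborhood of $\tau_c$, one sets $P=1$ below $\tau_c$ and $P=0$ above it, and drops the term of zero weight.*

**Theorem 3.** *With $\sigma_c$ and $\sigma_d$ evaluated at $\tau_c$,*

$$\max_{U\in\mathbb R}S=\tfrac12\log_2(2\pi eN)+\log_2(\sigma_c+\sigma_d)+o(1).\tag{11}$$

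*Every sequence of maximizers is eventually attractive and satisfies*

$$P\to\frac{\sigma_c}{\sigma_c+\sigma_d},\qquad Y\to\frac{\sigma_d-\sigma_c}{2\sqrt{\sigma_c\sigma_d}} .$$

For $M=3$ and $\tau=1/4$,

$$\sigma_d=\sqrt{2/3},\qquad \sigma_c=3\Big(\frac23\Big)^{1/6}\Big(\frac{4+\sqrt6}{96}\Big)^{1/3}\approx1.1399 .$$

Hence $\max S=\frac12\log_2N+3.015\ldots+o(1)$, attained at $P\approx0.583$. Equation (1) is asymptotically too small by $0.707$ bits. The main reason is that coherent states underestimate the number fluctuations. At $\tau=1/4$, the variance of the central peak is three times its coherent-state value.

The asymptotic regime requires $N\mathcal A\gg1$, and $1/\mathcal A\approx76$. At $N=45$ the peaks still overlap, and Eq. (11) does not describe the value $S=5.02$ reported in Ref. [1]. The estimate $\tau_c+t_*/45\approx0.2395$ does lie in the range where that work displays four peaks.

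## V. Derivation in the different regimes

### A. Delocalized and cat-like states

For a real function $f$ of the occupation vector $\mathbf n$,

$$\langle f,hf\rangle=\sum_{\mathbf n}V(\mathbf n)f(\mathbf n)^2+\tau\sum_{\rm bonds}\sqrt{n_j(n_i+1)}\,\big[f(\mathbf n+\mathbf e_i-\mathbf e_j)-f(\mathbf n)\big]^2,\tag{12}$$

where $V=-\tau\sum_{i\ne j}\sqrt{n_j(n_i+1)}-\sum_in_i^2/2N$. Replacing each $n_j$ by $n_j+1$ shows that, uniformly for bounded $\tau$,

$$V(\mathbf n)\ge Ne_\tau(\xi(\mathbf n))-C,\qquad \xi_i(\mathbf n)=\sqrt{\frac{n_i+1}{N+M}} .\tag{13}$$

Near a minimum $\xi$, write $n_i=N\xi_i^2+\sqrt{2N}\,\xi_iQ_i$ with $Q\perp\xi$. Taylor expansion turns $h-Ne_\tau(\xi)$ into the oscillator

$$-\tfrac12\nabla_Q\cdot L_-\nabla_Q+\tfrac12Q\cdot L_+Q-\tfrac12{\rm tr}\,L_- .$$

Here $L_-=\mu-{\rm diag}(\xi_i^2)-\tau\mathbf 1\mathbf 1^{T}$ and $L_+=L_--2\,{\rm diag}(\xi_i^2)$, both compressed to $\xi^\perp$. Symmetry diagonalizes them simultaneously, with eigenvalues $l_\mp$:

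| Minimum and mode | Multiplicity | $l_-$ | $l_+$ |
|---|---|---|---|
| $\xi^{(0)}$ | $m$ | $M\tau$ | $M\tau-2/M$ |
| $\xi^{(j)}$, heavy well against the rest | $1$ | $\frac{\rho+1}{\rho+m}$ | $\frac{\rho+1}{\rho+m}-\frac{2M\rho^2}{(\rho^2+m)^2}$ |
| $\xi^{(j)}$, among the light wells | $m-1$ | $\frac{\rho(\rho+1)}{\rho^2+m}$ | $\frac{(\rho+2)(\rho-1)}{\rho^2+m}$ |

The bracket in Eq. (9) equals $(m-1)^2/M^2$ at $\rho=m$ and increases with $\rho$. All minima in Lemma 1 are therefore nondegenerate. Each mode has frequency $\sqrt{l_-l_+}$ and variance $\frac12\sqrt{l_-/l_+}$, which gives Eqs. (8) and (9). The local ground energy is

$$E_j=Ne_\tau(\xi^{(j)})+\tfrac12\sum_{\rm modes}\big(\sqrt{l_-l_+}-l_-\big).\tag{14}$$

Let $\gamma_j$ be the oscillator's Gaussian, sampled on the lattice, cut off at a small macroscopic distance, and normalized. The $\gamma_j$ have disjoint supports. Put $\gamma_c=M^{-1/2}\sum_{j\ge1}\gamma_j$.

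**Lemma 2.** *Fix $\bar\tau>0$ and let $j$ run over the minimizers of $e_{\bar\tau}$, continued in $\tau$. For $\tau$ near $\bar\tau$ and large $N$, uniformly,*

$$\|(h-E_j)\gamma_j\|=O(N^{-1/2}),\qquad \langle f,hf\rangle\ge(\min_jE_j+c)\|f\|^2\ \text{ if } f\perp\text{all }\gamma_j .$$

*This also holds for $M=2$ when $\bar\tau>\tau_c$.*

*Proof.* The Taylor remainder is bounded by $N^{-1/2}$ times a polynomial in $Q$ times the Gaussian. This proves the first claim.

For the second, take $\tau\to\bar\tau$ and unit vectors $f\perp\gamma_j$ with energy at most $\min E_j+O(1)$. By Eq. (13) and nondegeneracy, their second moments about the minima are bounded on the scale $\sqrt N$. By Eq. (12), their rescaled piecewise linear interpolations are locally bounded in $H^1$. Rellich's theorem gives a subsequence that converges in $L^2$ near each minimum. The limits have total norm one and are orthogonal to the Gaussians. Lower semicontinuity then bounds the limiting excess energy from below by the smallest oscillator frequency. ∎

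We will use one consequence repeatedly. Suppose a bounded vector $f$ satisfies $\|(h-E)f\|=O(N^{-1/2})$ with $E\le\min E_j+c/2$. Then $f$ lies within $O(N^{-1/2})$ of the span of the $\gamma_j$, as one sees by projecting the equation on the orthogonal complement. In particular, the ground energy is $\min E_j+O(N^{-1/2})$.

*Proof of Theorem 2.* Symmetry gives $\Psi=c_0\gamma_0+c_c\gamma_c+O(N^{-1/2})$, with $c_c^2=P+O(N^{-1/2})$. Only one term is present away from $\tau_c$.

By Poisson summation, the distribution of $n_1$ is within $O(N^{-1/2})$ in $\ell^1$ of a mixture of three sampled Gaussians. Their weights are $1-P$, $P/M$ and $mP/M$. Their variances are $N\sigma_d^2$, $N\sigma_h^2$ and $N\sigma_l^2$, and their centers are macroscopically separated. The entropy of this mixture is given by Eq. (10). On $N+1$ points, an $\ell^1$ error $O(N^{-1/2})$ changes the entropy by $O(N^{-1/2}\log N)$ [15]. ∎

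### B. Semiclassical passage between the two states

Put $\tau=\tau_c+t/N$. Equation (14) becomes $E_j=Ne_c+\mathcal E_j+O(1/N)$, where

$$\mathcal E_0=-\frac12-tT_0,\qquad \mathcal E_1=-\frac1{2m}-\frac{(m-1)(1-\Omega)}2-tT_1 .$$

Here $T_0=m$ and $T_1=(3m-1)/M$ are the values of $T$ at the minima, and $T_0-T_1=(m-1)^2/M$. The two energies agree at $t=t_*$, with common value $\mathcal E_*$.

Through Sec. V D we work in the window

$$|E-Ne_c-\mathcal E_*|\le K_0N^{-1/2},\qquad |t-t_*|\le K_0N^{-1/2},\tag{15}$$

with $K_0$ a large constant. The $\gamma_j$ are taken at its center.

**Block form.** Let $b_0=m^{-1/2}\sum_{j\ge2}a_j$. Let $b_1,\dots,b_{m-1}$ be the real orthogonal combinations of $a_2,\dots,a_M$, with number operator $\mathcal N$. A state is a sequence $(\psi_n)$ indexed by $n=n_1$, where $\psi_n$ lies in the Fock space of these $m-1$ modes and has $\mathcal N\le N-n$. Exactly,

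$$(h\psi)_n=D_n\psi_n-B_n\psi_{n+1}-B_{n-1}\psi_{n-1},\qquad B_n=\tau\sqrt{m(n+1)(N-n-\mathcal N)},$$

$$D_n=-\tau(m-1)(N-n)+\tau m\mathcal N-\frac{n^2}{2N}-\frac{(N-n)^2}{2mN}-\frac1{2N}\sum_{j\ge2}\delta_j^2 ,$$

where $\delta_j=n_j-(N-n)/m$.

Write $x=n/N$, $s=1-x$ and $g=s/m$. With $\tilde a_j=a_j-b_0/\sqrt m$, we have

$$\delta_j=m^{-1/2}(\tilde a_j^\dagger b_0+b_0^\dagger\tilde a_j)+\tilde a_j^\dagger\tilde a_j-\mathcal N/m .$$

On vectors with bounded moments of $\mathcal N$, it follows that

$$\frac1{2N}\sum_j\delta_j^2=\frac g2\sum_{k\ge1}(b_k+b_k^\dagger)^2+O(N^{-1/2}).$$

On the same vectors, evaluating $x,s,r$ at the bond midpoint $\bar x=(n+\frac12)/N$,

$$B_n=\frac r{2M}\Big[N+2mt+\frac1{4xs}-\frac{\mathcal N}{2s}\Big]+O(1/N).\tag{16}$$

**Tunneling path.** Insert $\psi_n=e^{-N\varphi(x)}\chi(x)$ into $(h-E)\psi=0$. The terms of order $N$ give $1+r^2-2r\cosh\varphi'=0$. Therefore $\varphi'=\pm p$, with $p=\ln r$. Define

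$$\varphi_0=\int_{x_0}^xp,\qquad \varphi_1=\int_x^{x_1}p .$$

Elementary integration gives $\varphi_0+\varphi_1=\mathcal A$.

The terms of order one give the transport equation

$$\pm\big(v\chi'+\tfrac12v'\chi\big)+(\mathcal K+\mathcal V-\mathcal E_*)\chi=0,\tag{17}$$

with the upper sign for $\varphi_0$ and the lower sign for $\varphi_1$. Its coefficients are

$$v=\frac{r^2-1}{2M}=\frac M{2m}(x-x_0)(x_1-x),\qquad \lambda=\frac12+\frac1{4Ms}+\frac{Mx}{4m},$$

$$\mathcal K=\lambda\mathcal N-\frac g2\sum_{k\ge1}(b_k+b_k^\dagger)^2,$$

$$\mathcal V=-t_*\Big[\frac{2m}M+(m-1)s\Big]-\frac M{4m}+v\Big[\frac1{4xs}-2mt_*\Big].$$

On $[x_0,x_1]$ we have $\lambda\ge M/2m>2g$.

The squeezed vector $\chi=\alpha\exp(\frac z2\sum_kb_k^{\dagger2})|0\rangle$ solves Eq. (17) if

$$\pm vz'=g(1+z^2)-2(\lambda-g)z,\tag{18}$$

$$\pm\Big(v\frac{\alpha'}\alpha+\frac{v'}2\Big)=\frac{m-1}2\,q+\mathcal E_*-\mathcal V,\qquad q=g(1+z).\tag{19}$$

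At $x_0$ and $x_1$, the right side of Eq. (18) vanishes for

$$z_0^*=\frac1m,\quad z_1^*=\frac{1-\Omega}{1+\Omega},\qquad\text{corresponding to}\quad q_0=\frac1m,\quad q_1=1-\Omega .$$

The equations linearize there to $(x-x_j)z'=-\kappa(z-z_j^*)+O(x-x_j)$, with $\kappa=2$ and $\kappa=2\beta$ respectively. Since $\kappa>0$, each has a unique analytic solution $z_j$ through $z_j^*$ (Briot-Bouquet theorem). These solutions stay in $(0,1)$ between the minima, because the right side of Eq. (18) is positive at $z=0$ and negative at $z=1$.

The definition of $\mathcal E_*$ says that

$$\mathcal E_*-\mathcal V(x_j)=\frac\omega2-\frac{m-1}2q_j\qquad(j=0,1).\tag{20}$$

This makes the solution $\alpha_j$ of Eq. (19) regular at $x_j$. Since $\varphi_j''(x_j)=M\omega$, normalization requires

$$|\alpha_j(x_j)|=\Big(\frac{M\omega}{\pi N}\Big)^{1/4}\big(1-z_j^{*2}\big)^{(m-1)/4}.\tag{21}$$

**Transverse fluctuations.** Put $\zeta=(x-x_0)/(x_1-x_0)$, and let a dot denote $v\,\partial_x=\omega\zeta(1-\zeta)\partial_\zeta$. For the upper sign, Eq. (18) becomes

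$$\dot q=q^2-(1+Mx/m)\,q+2g\lambda .$$

The substitution $q=-\dot F/F$ gives

$$\ddot F+(1+Mx/m)\dot F+2g\lambda F=0 .$$

The product $g\lambda$ is a quadratic polynomial in $x$, so this is a Riemann equation. Its exponents are:

- $-q_0/\omega$ and $-q_0/\omega-2$ at $\zeta=0$;
- $(1\mp\Omega)/\omega$ at $\zeta=1$;
- $-\frac12\mp\nu$ at infinity.

The solution corresponding to $z_0$ is therefore

$$F=\zeta^{-q_0/\omega}(1-\zeta)^{q_1/\omega}\mathcal F(\zeta),\qquad \mathcal F={}_2F_1\big(\tfrac32-\beta-\nu,\ \tfrac32-\beta+\nu;\ 3;\ \zeta\big).$$

The function $\mathcal F$ has no zero on $[0,1)$, because $z_0$ is bounded. Gauss's summation formula gives $\mathcal F(1)=F_*>0$. Since $q=q_0(1-\zeta)+q_1\zeta-\dot{\mathcal F}/\mathcal F$ and $2\beta>1$, we also have $z_0\to z_1^*$ as $x\to x_1$.

Apart from its last term, $\mathcal V$ is affine in $\zeta$. Using Eq. (20) and $v'=\omega(1-2\zeta)$, Eq. (19) reads

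$$\frac{\dot\alpha_0}{\alpha_0}=\omega\zeta-\frac{m-1}2\frac{\dot{\mathcal F}}{\mathcal F}+v\Big[2mt_*-\frac1{4xs}\Big].$$

Its solution is

$$\alpha_0(x)=\alpha_0(x_0)\,\frac{e^{2mt_*(x-x_0)}}{(1-\zeta)\,\mathcal F^{(m-1)/2}}\Big(\frac{s}{mx}\Big)^{1/4}.$$

Because $\mathcal K$ is symmetric, Eq. (17) shows that

$$I=v\langle\chi_0,\chi_1\rangle=v\,\alpha_0\alpha_1(1-z_0z_1)^{-(m-1)/2}$$

is independent of $x$. Let $x\to x_1$. Then $v/(1-\zeta)\to\omega(m-1)/M$ and $(s/mx)^{1/4}\to m^{-1/2}$, while $2mt_*(x_1-x_0)=m-1-m\Omega$. Together with Eq. (21), this gives

$$2\sqrt M\,N|I|=\mathcal C_M\sqrt N .\tag{22}$$

**Approximate states.** Let $\tilde u_j$ be the sequence $e^{-N\varphi_j}\chi_j$, truncated to $\mathcal N\le N^{1/4}$ and smoothly cut off in $x$. For $j=0$ the cutoff equals one on $[x_0-\delta,\frac12+\delta]$ and vanishes at distance $\delta$ from this interval, with $\delta$ small. For $j=1$ we use its mirror image under $x\mapsto1-x$.

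The truncation errors are smaller than any power of $N$, relative to $e^{-N\varphi_j}$, since $z_j$ stays away from $1$. The expansions above give

$$\|((h-E)\tilde u_j)_n\|\le CN^{-3/4}e^{-N\varphi_j(x)}\tag{23}$$

away from the cutoff regions. In those regions the bound is $CNe^{-N\varphi_j}$.

Thus $\|(h-E)\tilde u_j\|=O(N^{-1/2})$, and Eq. (21) gives $\|\tilde u_j\|=1+O(N^{-1/2})$. The support of $\tilde u_j$ misses every other $\gamma_k$. Choosing the sign of $\alpha_j$ suitably, Lemma 2 gives

$$\tilde u_j=\gamma_j+O(N^{-1/2}).\tag{24}$$

### C. Control of the exponentially small tails

Equation (24) alone gives no information on amplitudes of size $e^{-N\mathcal A/2}$. The next estimate controls them, and in doing so excludes any competing tunneling path.

Let $d(x)=\min(x-x_0,x_1-x)$. The *barrier* is the set of $n$ with $d(n/N)\ge K/\sqrt N$. Let $n_*=\lfloor N/2\rfloor$ and

$$\kappa_n=p(\bar x)-\frac1N\Big(\frac1{d(\bar x)}+\Lambda\Big).$$

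The large constants $\Lambda$ and then $K$ are fixed below. Since $p\ge cd$, we have $\kappa_n\ge0$ on the barrier.

Define weights $W_n=W_{N-n}$ on the barrier as follows. They equal $1$ at its ends. They satisfy $\ln(W_{n+1}/W_n)=\kappa_n$ for $n<n_*-1$. They are constant from $n_*-1$ to $N-n_*+1$. Summing the increments shows that

$$W_n\asymp\frac{e^{N\min(\varphi_0,\varphi_1)}}{\sqrt N\,d(x)},\qquad W_{n_*}\asymp N^{-1/2}e^{N\mathcal A/2}.\tag{25}$$

We write $\|\cdot\|_W$ for the norm with these weights, summed over the barrier only.

**Lemma 3.** *In the window (15), for every state $\psi$ and for $n=n_*,n_*+1$,*

$$\|\psi_n\|\le Ce^{-N\mathcal A/2}\big(\|\psi\|+\|(h-E)\psi\|_W\big).$$

*Proof.* For $f$ supported in the barrier, consider

$$\mathcal Q(f)=\sum_n\langle f_n,(D_n-E)f_n\rangle-2\sum_n\cosh k_n\,{\rm Re}\langle f_n,B_nf_{n+1}\rangle ,$$

where $k_n=\ln(W_{n+1}/W_n)$, so that $|k_n|\le\kappa_n$. We first bound $\mathcal Q$ from below.

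With $\bar B_n=\tau\sqrt{m(n+1)(N-n)}$, the Cauchy-Schwarz inequality gives

$$2|\langle f_n,B_nf_{n+1}\rangle|\le\bar B_n\Big[\|f_{n+1}\|^2+\Big\langle f_n,\Big(1-\frac{\mathcal N}{N-n}\Big)f_n\Big\rangle\Big].$$

Both terms on the right are nonnegative. Insert this bound and replace $\cosh k_n$ by $\cosh\kappa_n$. On the bonds $n_*-1$ and $n_*$ we have $k_n=0$ and $\kappa_n\ge c$. The replacement therefore leaves a surplus of at least $cN(\|f_{n_*}\|^2+\|f_{n_*+1}\|^2)$.

What remains is diagonal in $n$. Expanding $\bar B_n$ as in Eq. (16), its $n$th block is

$$\lambda_n\mathcal N-\frac1{2N}\sum_{j\ge2}\delta_j^2+\mathcal V-\mathcal E_*+\frac vd+\Lambda v+O(K^{-2})+o(1),\tag{26}$$

with $\lambda_n=\lambda(x)+o(1)$. The term $O(K^{-2})$ comes from the second-order term in the expansion of $\cosh\kappa_n$.

The first two terms of Eq. (26) are again the model (2). They equal $s$ times its Hamiltonian for $N-n$ bosons in $m$ wells, with hopping $\tau'=\lambda_n/(ms)$, measured from the energy of the uniform mean-field state. For $m\ge2$,

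$$\frac{\lambda}{ms}\ge\frac{M^2}{2m^3}>\frac1{2(m-1)} .$$

This smaller system is thus strictly inside its delocalized phase. By Lemma 2, the two terms are bounded below by $\frac{m-1}2\big(\sqrt{\lambda(\lambda-2g)}-\lambda\big)-o(1)$, uniformly in $x$.

Hence the block (26) is at least $\Theta+v/d+\Lambda v-O(K^{-2})-o(1)$, where

$$\Theta=\tfrac{m-1}2\big(\sqrt{\lambda(\lambda-2g)}-\lambda\big)+\mathcal V-\mathcal E_* .$$

At both ends of $[x_0,x_1]$, we have $\Theta=-\omega/2$ by Eq. (20), and $v/d\to\omega$. In the interior, $v>0$. We can therefore fix $\Lambda$ so that $\Theta+v/d+\Lambda v\ge\omega/4$ everywhere. Taking $K$ large, we get

$$\mathcal Q(f)\ge c\|f\|^2+cN\big(\|f_{n_*}\|^2+\|f_{n_*+1}\|^2\big).\tag{27}$$

Now take $f_n=W_n\Xi_n\psi_n$. Here the cutoff $\Xi$ vanishes outside the barrier and rises linearly to $1$ over $\sqrt N$ sites at each end. The difference between $\mathcal Q(f)$ and ${\rm Re}\langle W^2\Xi^2\psi,(h-E)\psi\rangle$ is

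$$\sum_n(\Xi_n-\Xi_{n+1})(W_n^2\Xi_n-W_{n+1}^2\Xi_{n+1})\,{\rm Re}\langle\psi_n,B_n\psi_{n+1}\rangle .$$

Where $\Xi$ varies, $W=O(1)$ and $k_n=O(N^{-1/2})$. Since $\|B_n\|=O(N)$, the difference is $O(\|\psi\|^2)$. Therefore

$$\mathcal Q(f)\le\|f\|\,\|(h-E)\psi\|_W+C\|\psi\|^2 .$$

Combining this with Eqs. (27) and (25) proves the lemma. ∎

### D. Coexistence of the two states

We now prove Theorem 1 through an exact reduction to a $2\times2$ matrix.

Let $\theta_j$ be the restriction of $\gamma_j$ to a ball of radius $\sqrt N$ about its center, scaled so that $\langle\theta_j,\gamma_j\rangle=1$. These vectors have bounded norm and vanish on the barrier. Put

$$\tilde h=h+\sum_{j=0}^M|\theta_j\rangle\langle\theta_j| .$$

In the window (15) we have $\tilde h-E\ge c$. To see this, write $f=\sum_jc_j\gamma_j+f^\perp$. Lemma 2 gives $\langle f,(h-E)f\rangle\ge c\|f^\perp\|^2-O(N^{-1/2})\|f\|^2$. In addition, $|\langle\theta_j,f\rangle|^2\ge\frac12|c_j|^2-C\|f^\perp\|^2$. Adding a small multiple of the second bound to the first proves the claim.

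Define

$$u_j=(\tilde h-E)^{-1}\theta_j,\qquad G_{jk}=\langle\theta_j,u_k\rangle .$$

Since $(\tilde h-E)\gamma_j=\theta_j+O(N^{-1/2})$, we have $u_j=\gamma_j+O(N^{-1/2})$.

**Off-diagonal element.** On the barrier, $(h-E)u_j=0$ exactly. For $j=0,1$, Eqs. (23)–(25) show that $\psi=u_j-\tilde u_j$ satisfies $\|\psi\|+\|(h-E)\psi\|_W=O(N^{-1/2})$. The cutoff regions contribute exponentially little, because there $\varphi_j\ge\min(\varphi_0,\varphi_1)+c$.

Lemma 3 bounds $\psi_n$ at $n=n_*,n_*+1$ by $CN^{-1/2}e^{-N\mathcal A/2}$. At those sites $\tilde u_j$ has size $N^{-1/4}e^{-N\mathcal A/2}$. The relative error is thus $O(N^{-1/4})$.

Let $\Pi$ project on $n_1>n_*$. It fixes $\theta_1$ and annihilates every other $\theta_j$. This gives the exact flux formula

$$G_{01}=\langle u_0,[\Pi,h]u_1\rangle=\langle u_{0,n_*},B_{n_*}u_{1,n_*+1}\rangle-\langle u_{0,n_*+1},B_{n_*}u_{1,n_*}\rangle .$$

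Substituting $\tilde u_j$ and using $(r/M)\sinh p=v$, we obtain $G_{01}=NIe^{-N\mathcal A}(1+O(N^{-1/4}))$. By Eq. (22),

$$\sqrt M\,|G_{01}|=\tfrac12\Delta_N\big(1+O(N^{-1/4})\big).\tag{28}$$

**Two-level problem.** Put $\theta_c=M^{-1/2}\sum_{j\ge1}\theta_j$ and $u_c=(\tilde h-E)^{-1}\theta_c$. Let $\mathsf G$ be the matrix $\langle\theta_a,u_b\rangle$ with $a,b\in\{0,c\}$. Its off-diagonal entry is $\sqrt M\,G_{01}$.

A symmetric vector solves $(h-E)\Psi=0$ exactly when $\Psi=c_0u_0+c_cu_c$ and $(c_0,c_c)$ is fixed by $\mathsf G$. Differentiating the resolvent gives, uniformly in the window,

$$\partial_E\mathsf G=\big(\langle u_a,u_b\rangle\big)=\mathbb 1+o(1),\qquad \partial_t\mathsf G=\frac1N\big(\langle u_a,\hat Tu_b\rangle\big)={\rm diag}(T_0,T_1)+o(1).$$

At the center of the window, both diagonal entries of $\mathsf G$ are $1+O(N^{-1/2})$. Since $T_0\ne T_1$, the contraction mapping principle gives a unique point $(E_N,\tau_N)$ in the window where both equal $1$, provided $K_0$ is large. It lies within $O(N^{-1/2})$ of the center in the variables $(E,t)$, with a constant independent of $K_0$.

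With $\epsilon=E-E_N$ and $\vartheta=N(\tau-\tau_N)$, Eq. (28) yields

$$\mathsf G-\mathbb 1=\begin{pmatrix}\epsilon+T_0\vartheta&\pm\Delta_N/2\\ \pm\Delta_N/2&\epsilon+T_1\vartheta\end{pmatrix}+o\big(|\epsilon|+|\vartheta|+\Delta_N\big).$$

Each eigenvalue of $\mathsf G$ increases with $E$. For $|\vartheta|\le N^{-1/2}$, each crosses $1$ once in the window. This produces two symmetric levels of $h$, and by Lemma 2 they are the lowest two. Their separation is

$$(1+o(1))\sqrt{\Delta_N^2+(T_0-T_1)^2\vartheta^2},$$

which proves part (a). The error matrix is negligible compared with this separation. The eigenvector of the lower level therefore gives Eq. (7) for bounded $Y$.

It remains to consider $Y\to\pm\infty$. If $\tau$ stays away from $\tau_c$, Eq. (7) follows from Lemma 2. If $\tau\to\tau_c$, then

$$\langle\hat T\rangle/N=(1-P)T_0+PT_1+o(1).$$

The ground energy is concave in $\tau$, so $\langle\hat T\rangle$ is nondecreasing. Comparison with arbitrarily large fixed $|Y|$ gives $P\to0$ for $Y\to+\infty$ and $P\to1$ for $Y\to-\infty$. This proves part (b). ∎

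### E. The maximum of the entropy

To prove Theorem 3, we fix a small $\tau_0>0$ and some $\tau_1>\tau_c$, and treat three ranges.

*Intermediate attraction, $\tau_0\le\tau\le\tau_1$.* Both expressions in Eq. (9) decrease for $\rho\ge m$. Hence $\sigma_c$ increases on $(0,\tau_c]$, while $\sigma_d$ decreases on $[\tau_c,\infty)$. The last two terms of Eq. (10) are strictly concave in $P$. Their maximum is $\log_2(\sigma_c+\sigma_d)$, attained at $P=\sigma_c/(\sigma_c+\sigma_d)$. Equation (7) then gives Eq. (11) on this range, together with the stated limit of $Y$.

*Weak attraction, $\tau\ge\tau_1$, and all $U\ge0$.* Concavity of the ground energy in $U$ makes $\langle\sum_in_i^2\rangle$ nonincreasing in $U$. By symmetry, the same holds for ${\rm Var}\,n_1$. It therefore suffices to find the variance at $\tau_1$.

Let $E(\tau)$ be the ground energy of $h$. For $\tau>\tau_c$, the concave functions $E(\tau)-Ne_\tau(\xi^{(0)})$ converge to the smooth function $\frac m2\big[\sqrt{M\tau(M\tau-2/M)}-M\tau\big]$. Their derivatives then converge too. The identity $\langle\sum_in_i^2\rangle/2N=\tau E'-E$ gives ${\rm Var}\,n_1/N\to\sigma_d^2$.

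An integer-valued variable has entropy at most $\frac12\log_2[2\pi e({\rm Var}+\frac1{12})]$ [15]. Throughout this range, then,

$$S\le\tfrac12\log_2(2\pi eN)+\log_2\sigma_d(\tau_1)+o(1),$$

which is strictly below Eq. (11).

*Strong attraction, $\tau\le\tau_0$.* The minima remain nondegenerate at $\tau=0$. Hence $e_\tau-\min e_\tau\ge c\,{\rm dist}^2$ uniformly in this range, where ${\rm dist}$ is the distance to the nearest minimum. A coherent trial state has energy at most $N\min e_\tau$. Equation (13) therefore implies $\langle{\rm dist}^2\rangle\le C/N$.

The small entries of the minima are $O(\tau)$. Using $\sum_in_i=N$ for the heavy well, $n_1$ deviates on average by at most $C(1+\tau\sqrt N)$ from its value at the nearest minimum. Specifying that minimum costs at most $\log_2M$ bits. An integer-valued variable with mean absolute deviation $D$ has entropy at most $\log_2(1+D)+C$. Thus

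$$S\le\log_2(1+\tau\sqrt N)+C,$$

with $C$ unchanged when $\tau_0$ is decreased. For small $\tau_0$ this too is strictly below Eq. (11). ∎

## VI. Conclusions

We have determined the largest single-site entanglement of the dipolar triple well, over all interactions, with an error that vanishes at large $N$. The maximum lies inside an avoided crossing between a squeezed delocalized state and a squeezed cat state. Zero-point energies displace this crossing from the mean-field point by $t_*/N$, and tunneling gives it an exponentially small width. The gap has a closed form because the semiclassical energy surface factorizes and the transverse fluctuations are hypergeometric.

The results hold for any fixed number of mutually coupled wells. They do not cover nearest-neighbor rings with four or more sites, and the error estimates do not give numerical bounds at small $N$. For the triple well, the small value of $\mathcal A$ suggests why coexistence appears as a broad regime with a few tens of bosons, although it collapses to a single point as $N\to\infty$.
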